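\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The twisted second moment beyond the $\frac12$-barrier]{A short proof of the twisted second moment formula for Dirichlet $L$-functions beyond the $\frac12$-barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bui, Pratt, Robles and Zaharescu evaluated the second moment of Dirichlet $L$-functions modulo a prime $q$, twisted by the square of an arbitrary Dirichlet polynomial of length $q^{\kappa}$, for $\kappa<1/2+1/202$. We give a short proof, which works for $\kappa<1/2+1/174$. It needs no approximate functional equation, the off-diagonal main term is a single beta integral, and the only deep result quoted is Weil's bound for Kloosterman sums.
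\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mean value
\[
I_{\alpha,\beta}=\frac{1}{\varphi^+(q)}\ \sideset{}{^+}\sum_{\chi\md q}L(\tfrac12+\alpha,\chi)L(\tfrac12+\beta,\overline\chi)\bigg|\sum_{a\le q^\kappa}\frac{\alpha_a\chi(a)}{\sqrt a}\bigg|^2 .
\]
Here $q$ is a large prime, $\sum^+$ runs over the $\varphi^+(q)=(q-3)/2$ even primitive characters, $\kappa>0$ is fixed, and the complex coefficients are subject only to $\alpha_a\ll_\eps a^\eps$.

Iwaniec and Sarnak \cite{IS} treated the range $\kappa<1/2$, where only the diagonal terms matter. For $\kappa$ slightly above $1/2$, Duke, Friedlander and Iwaniec \cite{DFI1} derived an upper bound from their estimate for bilinear forms with Kloosterman fractions \cite{DFI2}. Bettin and Chandee \cite{BC} sharpened that estimate and extended it to trilinear forms. Their theorem led to asymptotic formulas beyond the $\frac12$-barrier, first for the Riemann zeta-function in work of Bettin, Chandee and Radziwi\l\l\ \cite{BCR}, and then for $I_{\alpha,\beta}$ in work of Bui, Pratt, Robles and Zaharescu \cite{BPRZ}.

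We prove the following statement. The case $\kappa<1/2+1/202$ is the main theorem of \cite{BPRZ}.

\begin{theorem}\label{mthm}
Let $q$ be prime, let $\kappa<44/87=1/2+1/174$, and suppose that
\begin{equation}\label{shifts}
|\Re\alpha|,|\Re\beta|\ll(\log q)^{-1},\qquad |\Im\alpha|,|\Im\beta|\ll\log q .
\end{equation}
Then there is $\delta_0>0$, depending only on $\kappa$, such that
\begin{align}\label{mainfml}
I_{\alpha,\beta}&=\zeta(1+\alpha+\beta)\sum_{\substack{da,db\le q^\kappa\\(a,b)=1}}\frac{\alpha_{da}\overline{\alpha_{db}}}{da^{1+\beta}b^{1+\alpha}}\\
&\quad+\Big(\frac q\pi\Big)^{-(\alpha+\beta)}\frac{\Gamma(\frac{1/2-\alpha}2)\Gamma(\frac{1/2-\beta}2)}{\Gamma(\frac{1/2+\alpha}2)\Gamma(\frac{1/2+\beta}2)}\zeta(1-\alpha-\beta)\sum_{\substack{da,db\le q^\kappa\\(a,b)=1}}\frac{\alpha_{da}\overline{\alpha_{db}}}{da^{1-\alpha}b^{1-\beta}}+O(q^{-\delta_0}).\nonumber
\end{align}
When $\alpha+\beta=0$ the main term is defined by continuity.
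\end{theorem}

\subsection{Comparison with the original proof}

The argument of \cite{BPRZ} starts from the approximate functional equation and cuts the congruence $am\equiv\pm bn\md q$ into dyadic boxes. The boxes produce secondary main terms, whose shape depends on whether the box is ``balanced'' or ``unbalanced''. Sections 4.3--4.6 of that paper reassemble them through triple Mellin integrals and several contour shifts, and match part of the outcome against a large contribution from the principal character. The error from the balanced boxes is bounded by the trilinear theorem of \cite{BC}, which itself has a long proof. We make three changes.

First, we apply Poisson summation in the region of absolute convergence and continue analytically afterwards. The sum is cut into three pieces, according to the size of $am/bn$. The principal character is then negligible, and the second main term is one beta integral. Thus Lemma \ref{formula} replaces the whole main term analysis. Dissecting a double Dirichlet series before continuing it is Atkinson's idea \cite{A}, which Motohashi \cite{M} applied to Dirichlet $L$-functions. Our starting identity \eqref{ortho} is a variant of one used by Bettin \cite[Section 3]{B}. The change of modulus through $am-bn=qr$ occurs in \cite{BPRZ} and, for a single twist, in Young's paper \cite{Y}.

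Second, we need only a bilinear bound for Kloosterman fractions, and we prove it in full (Proposition \ref{prop1}). The method is the amplification of \cite{DFI2}, with the more efficient second use of Cauchy's inequality from \cite{BC}, and the exponent $39/20$ is that of \cite{BC}. The amplifier without characters, and the form that we give to the phase, can also be found in Pascadi's outline \cite[Section 1.3]{P}, where the former is attributed to Maynard. Our proof is short because all common factors are absorbed into one periodic function, to which we apply only Parseval's identity. The bound depends mildly on the numerator, and this accounts for our larger range of $\kappa$. The recent spectral estimates of Dong, Robles and Zeindler \cite{DRZ} and of Pascadi \cite{P} are not required.

Third, in the unbalanced range (Proposition \ref{prop2}) we keep the factorization \eqref{factor}, which is the key idea of \cite[Proposition 3.2]{BPRZ}. A Fej\'er kernel takes the place of the large sieve and of the division into good and bad fractions.

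\begin{remark}
We write $e(x)=e^{2\pi ix}$, and $a\sim A$ means $A\le a\le 2A$. In a fraction, a bar over an integer denotes its inverse modulo the denominator. The number $\eps>0$ is arbitrarily small and need not be the same at each occurrence. Implied constants may depend on $\eps$, on $\kappa$ and on the constants in the hypotheses.
\end{remark}

\section{Initial manipulations}

Extending $(\alpha_a)$ by zeros, we may assume that $\kappa\ge1/2$. Put $s=\frac12+\alpha$, $w=\frac12+\beta$ and
\begin{equation}\label{param}
N=q^\kappa,\qquad \delta=\frac{44-87\kappa}{140},\qquad T=q^{10\delta}\,\frac{N^4}{q^2}.
\end{equation}
Then $q^{10\delta}\le T\le q/N$. We take $q$ large, so that $T\ge10$.

Fix a smooth even function $V$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define $\omega$ by
\begin{equation}\label{partition}
1=\omega(u)+V(Tu)+V(T/u)\qquad(u\ne0),
\end{equation}
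so that $\omega(1)=1$, and let
\[
F(x)=|x|^{-s}|x-1|^{-w}\,\omega\Big(\frac{x}{x-1}\Big),\qquad G_w(x)=|x|^{-w}\,V\Big(\frac1x\Big).
\]
These functions vanish near their apparent singularities, so they are smooth on $\mathbb R$. Let $f$ be either of them. For $\Re s,\Re w>0$ and $\xi\ne0$ its Fourier transform exists as an improper integral, and
\begin{equation}\label{ibp}
\widehat f(\xi)=\int_{\mathbb R}f(x)e(-x\xi)\,dx=(2\pi i\xi)^{-j}\int_{\mathbb R}f^{(j)}(x)e(-x\xi)\,dx\qquad(j\ge1).
\end{equation}
We also write
\[
\sigma(n)=\sum_{r\mid n,\ r\geq 1}r^{1-s-w},\qquad
\gamma(z)=\frac{\zeta(z)}{\zeta(1-z)}=\pi^{z-1/2}\,\frac{\Gamma(\frac{1-z}2)}{\Gamma(\frac z2)} .
\]

\begin{lemma}[A single pair of twists]\label{formula}
Assume \eqref{shifts} and $\alpha+\beta\neq0$. Uniformly in these shifts and in coprime $a,b\le N$, we have
\begin{multline*}
\frac2{q-1}\ \sideset{}{^+}\sum_{\chi\md q}L(s,\chi)L(w,\overline\chi)\chi(a)\overline\chi(b)\\
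=\mathcal M(a,b)+\mathcal B(a,b)+\mathcal U_w(a,b)+\mathcal U_s(b,a)+O\Big(\frac{q^\eps}{\sqrt{Tab}}\Big),
\end{multline*}
where
\begin{align*}
\mathcal M(a,b)&=\zeta(s+w)a^{-w}b^{-s}+q^{1-s-w}\gamma(s)\gamma(w)\zeta(2-s-w)a^{s-1}b^{w-1},\\
\mathcal B(a,b)&=q^{1-s-w}a^{s-1}b^{w-1}\sum_{n\ne0}\sigma(n)\,\widehat F\Big(\frac{qn}{ab}\Big)e\Big(\frac{qn\overline a}{b}\Big),\\
\mathcal U_w(a,b)&=\frac1q\Big(\frac{Ta}b\Big)^{1-w}\sum_{n\ne0}\sigma(n)\,\widehat{G_w}\Big(\frac{Tan}{bq}\Big)e\Big(\frac{an\overline b}{q}\Big).
\end{align*}
\end{lemma}

\begin{proof}
We first take $\Re s,\Re w>1$. Orthogonality of the even characters gives
\begin{multline}\label{ortho}
\frac2{q-1}\ \sideset{}{^+}\sum_{\chi\md q}L(s,\chi)L(w,\overline\chi)\chi(a)\overline\chi(b)\\
=\frac12\sum_{\substack{m,n\in\mathbb Z\setminus\{0\}\\ am\equiv bn\md q}}\frac1{|m|^{s}|n|^{w}}-2\zeta(s)\zeta(w)\Big(\frac1{q^{s+w}}+\frac{(1-q^{-s})(1-q^{-w})}{q-1}\Big).
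\end{multline}
The last term removes the pairs with $q\mid m$, $q\mid n$, and the principal character. Insert \eqref{partition} with $u=am/bn$, and write the first term on the right as $Z_0+Z_1+Z_2$ accordingly. To each piece we apply Poisson summation in the form
\[
\sum_{y\equiv y_0\md c}f\Big(\frac yR\Big)=\frac Rc\sum_{h\in\mathbb Z}\widehat f\Big(\frac{hR}c\Big)e\Big(\frac{hy_0}c\Big).
\]

In $Z_0$ put $am-bn=qr$. The terms with $r=0$ give $\zeta(s+w)a^{-w}b^{-s}$, and $r$ and $-r$ contribute equally. For fixed $r\ge1$ the integer $y=am$ runs through the class $qra\overline a$ modulo $ab$, where $a\overline a\equiv1\md b$. The summand is $a^sb^w(qr)^{-s-w}F(y/qr)$, which vanishes at the excluded values $y=0$ and $y=qr$. Applying Poisson summation and grouping the terms by the value of $rh$, we get
\begin{equation}\label{Z0}
Z_0=\zeta(s+w)a^{-w}b^{-s}+q^{1-s-w}a^{s-1}b^{w-1}\zeta(s+w-1)\widehat F(0)+\mathcal B(a,b).
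\end{equation}
In $Z_1$ the values $m$ and $-m$ contribute equally. For fixed $m\ge1$ we have $n\equiv am\overline b\md q$, and the summand is $m^{-s}R^{-w}G_w(n/R)$ with $R=Tam/b$. Hence
\begin{equation}\label{Z1}
Z_1=\frac1q\Big(\frac{Ta}b\Big)^{1-w}\zeta(s+w-1)\widehat{G_w}(0)+\mathcal U_w(a,b).
\end{equation}
Exchanging $(a,s)$ with $(b,w)$ gives $Z_2$.

We now continue the resulting identity in $s$ and $w$. By \eqref{ibp}, the series $\mathcal B$ and $\mathcal U$ are holomorphic for $\Re s,\Re w>0$. The integral $\widehat F(0)$ is holomorphic for $\Re(s+w)>1$, and
\[
\widehat{G_w}(0)=\frac2{w-1}+2\int_{1/2}^1G_w(x)\,dx
\]
is meromorphic in $w$. So the identity persists in the region $\Re s,\Re w<1<\Re(s+w)$. There we have the classical formula
\[
\int_{\mathbb R}|x|^{-s}|x-1|^{-w}\,dx=\frac{\gamma(s)\gamma(w)}{\gamma(s+w-1)} .
\]
Indeed, let $(z_1,z_2,z_3)=(1-s,1-w,s+w-1)$, so that $z_1+z_2+z_3=1$. Cutting the line at $0$ and $1$ gives three beta integrals, with sum
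\[
\frac1\pi\Big(\prod_i\Gamma(z_i)\Big)\sum_i\sin\pi z_i=\frac4\pi\prod_i\Gamma(z_i)\cos\frac{\pi z_i}2=\prod_i\gamma(1-z_i).
\]
It follows that
\begin{multline}\label{zero}
\zeta(s+w-1)\widehat F(0)=\gamma(s)\gamma(w)\zeta(2-s-w)\\
-\zeta(s+w-1)\int_{\mathbb R}|x|^{-s}|x-1|^{-w}\Big(1-\omega\Big(\frac x{x-1}\Big)\Big)dx .
\end{multline}
The last integrand is supported within $O(1/T)$ of the points $0$ and $1$. Thus \eqref{zero} continues the identity meromorphically to $0<\Re s,\Re w<1$.

Finally assume \eqref{shifts}. The first term of \eqref{zero} completes $\mathcal M(a,b)$. The numbers $\zeta(s)$, $\zeta(w)$ and $\zeta(s+w-1)$ are $O(q^\eps)$, and the integral in \eqref{zero} is $O(T^{-1/2})$. So the second term of \eqref{zero}, the zero frequencies of $Z_1$ and $Z_2$, and the last term of \eqref{ortho} contribute in total
\[
\ll q^\eps\Big(\frac1{\sqrt{Tab}}+\frac{\sqrt T(a+b)}{q\sqrt{ab}}+\frac1q\Big)\ll\frac{q^\eps}{\sqrt{Tab}},
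\]
because $TN\le q$.
\end{proof}

The next lemma shows that the weights behave like a power of $\xi$ with a smooth cutoff.

\begin{lemma}[The weights]\label{weights}
Let $R\ge1$ and $\frac14\le\rho\le\frac34$. Let $f$ be smooth, vanish for $|x|\le1/(2R)$, and satisfy $f^{(j)}(x)\ll_jq^\eps|x|^{-\rho-j}$ for all $j\ge0$. Then for $\xi\ne0$ and all $j,C\ge0$,
\[
\xi^j\widehat f^{\,(j)}(\xi)\ll_{j,C}q^\eps|\xi|^{\rho-1}\big(1+|\xi|/R\big)^{-C}.
\]
\end{lemma}

\begin{proof}
A smooth dyadic partition gives $f(x)=\sum_{X\gg1/R}X^{-\rho}f_X(x/X)$, where $f_X$ is supported in $1\le|x|\le2$ and $f_X^{(j)}\ll_jq^\eps$. The differentiated series converges in $L^1$, so $\widehat f(\xi)=\sum_XX^{1-\rho}\widehat{f_X}(X\xi)$ by \eqref{ibp}. Therefore
\[
\xi^j\widehat f^{\,(j)}(\xi)\ll q^\eps\sum_{X\gg1/R}\frac{X^{1-\rho}}{(1+X|\xi|)^{C+1}}\ll q^\eps|\xi|^{\rho-1}\big(1+|\xi|/R\big)^{-C}.\qedhere
\]
\end{proof}

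Under \eqref{shifts}, the lemma applies to $G_w$ with $R=1$ and $\rho=\Re w$. For $F$ we separate the points $0$ and $1$ by writing
\begin{equation}\label{split}
F(x)=F_1(x)+F_2(x-1),\qquad F_2(x)=F(x+1)V(4x).
\end{equation}
Both $F_i$ vanish for $|x|\le1/(2T)$. In addition $F_1$ vanishes for $|x-1|\le\frac14$, and $F_2$ for $|x|\ge\frac12$. In each of them the factor involving $\omega$ varies only where $|x|\asymp1/T$, and there its $j$th derivative is $O(T^j)$. So the lemma applies to $F_1$ and $F_2$ with $R=T$, and with $\rho=\Re s$ and $\rho=\Re w$ respectively.

\section{Main propositions}

We need one estimate for the balanced terms $\mathcal B$ and one for the unbalanced terms $\mathcal U$. In this section $\lambda_a$ and $\mu_b$ are arbitrary complex numbers of modulus at most $1$.

The first estimate rests on Weil's bound \cite[Corollary 11.12]{IK}, which gives $S(\ell,y;c)\ll c^{1/2+\eps}$ for the Kloosterman sum whenever $(\ell,c)=1$. We use it in the following form. If $(\ell g,c)=1$, $a_0\in\mathbb Z$, $\theta\in\mathbb R$ and $J$ is an interval, then
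\begin{equation}\label{weil}
\sum_{\substack{j\in J\\(a_0+gj,c)=1}}e\Big(\frac{\ell\,\overline{(a_0+gj)}}{c}+\theta j\Big)\ll\Big(1+\frac{|J|}c\Big)c^{1/2+\eps}.
\end{equation}
Indeed, without the factor $e(\theta j)$ the summand has period $c$ and Fourier coefficients $O(c^{-1/2+\eps})$. Moreover $\sum_{y\md c}|\sum_{j}e(j(\theta+y/c))|\ll c\log2c$ when $j$ runs over an interval of length at most $c$.

\begin{proposition}\label{prop1}
Let $N,T\ge1$ be any real numbers, let $\frac12\le A,B\le N$, and let $k$ be an integer with $0<|k|\le TAB$. Then
\[
\mathcal K=\sum_{\substack{a\sim A,\ b\sim B\\(a,b)=1}}\lambda_a\mu_b\,e\Big(\frac{k\overline a}b\Big)\ll T^{1/10}N^{39/20+\eps}.
\]
\end{proposition}

\begin{proof}
The claim is trivial unless $T\le N^{1/2}$ and $B\ge N^{19/20}$, so assume these. Put $P=N^{1/10}T^{-1/5}\ge1$. The letter $p$ will denote primes in $[P,2P]$, of which there are $\gg P/\log2P$.

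\emph{Amplification.} Average $\mathcal K$ over a dummy variable $p$, and sort the pairs $(p,a)$ by the class $x$ of $pa$ modulo $b$. Cauchy's inequality over the $O(B^2)$ pairs $(b,x)$ gives
\begin{equation}\label{amp}
|\mathcal K|^2\ll N^\eps\frac{B^2}{P^2}\,\mathcal C,\qquad
\mathcal C=\sum_{b\sim B}\ \sum_{\substack{p_1a_1\equiv p_2a_2\md b\\ a_1,a_2\sim A,\ (a_1a_2,b)=1}}\lambda_{a_1}\overline{\lambda_{a_2}}\,e\Big(\frac{k(\overline{a_1}-\overline{a_2})}b\Big).
\end{equation}
By the divisor bound, $O(PN^{2+\eps})$ terms have $p_1a_1=p_2a_2$. The other terms with $p_1=p_2$ also number $O(PN^{2+\eps})$, since $b$ then divides the nonzero integer $p_1(a_1-a_2)$.

In the remaining terms
\[
p_1\ne p_2,\qquad p_1a_1-p_2a_2=bd,\qquad 0<|d|\le4PN/B .
\]
There are $O(P^3N/B)$ such triples $\tau=(p_1,p_2,d)$. Since $(p_1a_1,b)=(p_2a_2,b)$ and $p_1\ne p_2$, the condition $(a_1a_2,b)=1$ is equivalent to $(p_1a_1,b)=1$. Also $\overline{a_1}-\overline{a_2}\equiv(p_1-p_2)\overline{p_1a_1}\md b$. By the reciprocity law
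\begin{equation}\label{recip}
\frac{\overline x}y+\frac{\overline y}x\equiv\frac1{xy}\md1,
\end{equation}
the exponential in $\mathcal C$ equals
\[
K_\tau(a_1,a_2)=e\Big(\frac{k(p_1-p_2)}{p_1a_1b}\Big)e\Big(-\frac{k(p_1-p_2)\overline b}{p_1a_1}\Big),\qquad b=\frac{p_1a_1-p_2a_2}d .
\]
Set $K_\tau(a_1,a_2)=0$ unless this $b$ is an integer in $[B,2B]$ coprime to $p_1a_1$. Cauchy's inequality over $a_1,a_2$ now gives
\begin{equation}\label{cs2}
\mathcal C\ll PN^{2+\eps}+N\Big(\sum_{\tau,\tau'}|\langle K_\tau,K_{\tau'}\rangle|\Big)^{1/2},\qquad
\langle K_\tau,K_{\tau'}\rangle=\sum_{a_1,a_2\sim A}K_\tau\overline{K_{\tau'}} .
\end{equation}
We mark the quantities attached to $\tau'$ with a dash, and put
\[
\Delta=d(p_1-p_2)p_1'p_2'-d'(p_1'-p_2')p_1p_2 .
\]

\emph{The pairs with $\Delta=0$.} Here $p_1p_2\mid dp_1'p_2'$. So $d,p_1',p_2'$ leave $O(N^\eps)$ choices for $p_1,p_2$, and these determine $d'$. As $(p_1,p_2)=1$, the congruence $p_1a_1\equiv p_2a_2\md d$ has exactly $|d|$ solutions modulo $d$. Hence $K_\tau$ is supported on $O(N^2/|d|)$ points. Summing over $d,p_1',p_2'$, we find that these pairs contribute $O(P^2N^{2+\eps})$ to the sum over $\tau,\tau'$.

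\emph{The pairs with $\Delta\ne0$.} We claim that
\begin{equation}\label{corr}
\langle K_\tau,K_{\tau'}\rangle\ll TPN^{3/2+\eps}.
\end{equation}
Let $Q=k\Delta dd'p_1p_2p_1'p_2'$, a nonzero integer of size $O(N^{O(1)})$. Fix $a_1$ and write $a_1=vc$, where every prime factor of $v$ divides $Q$ and $(c,Q)=1$. We have $bd\equiv-p_2a_2\md c$. So $(b,c)=1$ if and only if $(a_2,c)=1$, and the Chinese remainder theorem gives
\begin{equation}\label{crt}
-\frac{k(p_1-p_2)\overline b}{p_1a_1}\equiv-\frac{k(p_1-p_2)\overline{bc}}{p_1v}+\frac{kd(p_1-p_2)\overline{p_1p_2va_2}}{c}\md1 .
\end{equation}
The same holds for $\tau'$. The two fractions with denominator $c$ differ by $\ell\,\overline{a_2}/c$, where $\ell\equiv k\Delta\overline{p_1p_2p_1'p_2'v}\md c$ is coprime to $c$.

The values of $a_2$ for which both $b$ and $b'$ are integers, if there are any, form a progression $a_2=a_0+gj$ with $g\mid dd'$. Along it $b$ and $b'$ are linear functions of $j$ with integer coefficients. The conditions $a_2\sim A$ and $b,b'\sim B$ confine $j$ to an interval $J$ of length at most $A\le vc$. Therefore
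\[
\sum_{a_2\sim A}K_\tau\overline{K_{\tau'}}=\sum_{\substack{j\in J\\(a_0+gj,c)=1}}e(\phi(j))\,\psi(j)\,e\Big(\frac{\ell\,\overline{(a_0+gj)}}c\Big).
\]
Here $\phi$ comes from the first factors of $K_\tau$ and $K_{\tau'}$. It is the difference of two monotone functions bounded by $T$. The function $\psi$ collects the first fraction on the right of \eqref{crt}, its analogue for $\tau'$, and the conditions $(b,p_1v)=(b',p_1'v)=1$. So $|\psi|\le1$, and $\psi$ has period $p_1p_1'v$.

By Cauchy's inequality and Parseval's identity, the Fourier coefficients of $\psi$ have absolute sum at most $(p_1p_1'v)^{1/2}$. We expand $\psi$, remove $e(\phi(j))$ by partial summation and apply \eqref{weil}. This gives
\[
\sum_{a_2\sim A}K_\tau\overline{K_{\tau'}}\ll Pv^{1/2}\cdot T\cdot vc^{1/2+\eps}\ll vTPN^{1/2+\eps}.
\]
Each $v$ arises from at most $2N/v$ values of $a_1$. The number of possible $v\le2N$ is at most $(2N)^\eps\prod_{\varpi\mid Q}(1-\varpi^{-\eps})^{-1}\ll N^{2\eps}$, the product being over primes. Summing over $a_1$ proves \eqref{corr}.

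Inserting the two contributions into \eqref{cs2} and \eqref{amp}, we conclude that
\begin{align*}
|\mathcal K|^2&\ll N^\eps\frac{B^2}{P^2}\Big(PN^2+N\cdot\frac{P^3N}B\cdot\big(TPN^{3/2}\big)^{1/2}\Big)\\
&\ll N^\eps\Big(\frac{N^4}P+P^{3/2}T^{1/2}N^{15/4}\Big)\ll T^{1/5}N^{39/10+\eps}.\qedhere
\end{align*}
\end{proof}

Call a smooth function $W$ \emph{flat} if it is supported in $[1,2]^r$ and each of its partial derivatives, including $W$ itself, is $O(q^\eps)$. Then $\|\widehat W\|_1\ll q^\eps$. So Fourier inversion separates the variables in a sum weighted by $W$, at the cost of a factor $q^\eps$.

\begin{proposition}\label{prop2}
Let $N,\delta,T$ be as in \eqref{param}. Suppose that $\frac12\le A,B\le N$, that $M,H\ge\frac12$, and that $TAMH\ll q^{1+\eps}B$. Then for flat $W$,
\[
\mathcal S=\frac1{\sqrt{qABMH}}\sum_{a,b,m,h}\lambda_a\mu_b\,W\Big(\frac aA,\frac bB,\frac mM,\frac hH\Big)e\Big(\frac{\pm amh\overline b}q\Big)\ll q^{-\delta+\eps}.
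\]
\end{proposition}

\begin{proof}
By symmetry we may assume that $M\le H$. Then $M^2\ll q^{1+\eps}N$, so $a$, $b$ and $m$ are all less than $q$.

\emph{Case 1: $H\ge q^\delta B/\sqrt T$.} The sum over $h$ is $O(q^\eps H)$. By Poisson summation it is negligible unless $am\equiv bn\md q$ for some $|n|\le q^{1+\eps}/H$, and necessarily $n\ne0$. Given $a$ and $m$, the divisor bound leaves $O(q^\eps(1+B/H))$ choices for $(b,n)$. Hence
\[
\mathcal S\ll q^\eps\Big(\frac{AMH}{qB}\Big)^{1/2}\Big(1+\frac BH\Big)\ll\frac{q^\eps}{\sqrt T}\Big(1+\frac BH\Big)\ll q^{-\delta+\eps}.
\]

\emph{Case 2: $H<q^\delta B/\sqrt T=q^{1-4\delta}B/N^2$.} Since $M\le H$ and $N^2\ge q$, we have
\begin{equation}\label{sizes}
AH\le q^{1-4\delta},\qquad BM\le q^{1-4\delta},\qquad M\le B .
\end{equation}
After separating the variables, we may suppose that $W$ is a product of four functions of one variable, each supported in $[1,2]$ and bounded by $1$. Put $\ell=ah$. Cauchy's inequality and the divisor bound give
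\[
|\mathcal S|^2\ll\frac{q^\eps}{qBM}\sum_{1\le\ell\le4AH}\bigg|\sum_{b\sim B,\ m\sim M}\nu_{b,m}\,e\Big(\frac{\ell m\overline b}q\Big)\bigg|^2
\]
with $|\nu_{b,m}|\le1$. Let $X=\lceil q^{2\delta}\rceil$. By \eqref{sizes}, the kernel $|X^{-1}\sum_{x=1}^Xe(\ell x/q)|^2$ is $\gg1$ for $1\le\ell\le4AH$. Insert it and extend the sum to all $\ell$ modulo $q$. We obtain
\[
|\mathcal S|^2\ll\frac{q^\eps\,\mathcal N}{XBM},
\]
where $\mathcal N$ is the number of solutions of
\[
m_1\overline{b_1}-m_2\overline{b_2}\equiv t\md q,\qquad b_i\sim B,\quad m_i\sim M,\quad|t|<X .
\]

If $t=0$, then $m_1b_2=m_2b_1$ because $4BM<q$, and there are $O(q^\eps BM)$ such solutions. If $t\ne0$, we follow \cite{BPRZ} and multiply by $tb_1b_2$ to get
\begin{equation}\label{factor}
(tb_1-m_1)(tb_2+m_2)\equiv-m_1m_2\md q .
\end{equation}
Fix $m_1$ and $m_2$. The left side is nonzero and is $O(X^2B^2)$, so it has $O(1+X^2B^2/q)$ possible values. By the divisor bound, each value leaves $O(q^\eps)$ choices for the nonzero integers $tb_1,tb_2$, and hence for $t,b_1,b_2$. So by \eqref{sizes},
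\[
\mathcal N\ll q^\eps\Big(BM+M^2+\frac{X^2B^2M^2}q\Big)\ll q^\eps BM .
\]
Thus $|\mathcal S|^2\ll q^\eps/X\le q^{-2\delta+\eps}$.
\end{proof}

\section{Proof of Theorem \ref{mthm}}

\subsection{The main terms}

The poles of the two main terms in \eqref{mainfml} cancel at $\alpha+\beta=0$, and all our bounds are uniform in the shifts. By continuity we may therefore assume that $\alpha+\beta\ne0$.

Multiply the formula of Lemma \ref{formula} by $\alpha_{da}\overline{\alpha_{db}}/(d\sqrt{ab})$, and sum over $da,db\le N$ with $(a,b)=1$. The left side becomes $\frac{q-3}{q-1}I_{\alpha,\beta}$. This is $I_{\alpha,\beta}+O(q^{-1/2+\eps})$, since the convexity bound and orthogonality give $I_{\alpha,\beta}\ll q^{1/2+\eps}$.

The terms $\mathcal M(a,b)$ give exactly the two main terms of \eqref{mainfml}. The error term of the lemma contributes $O(q^\eps T^{-1/2})=O(q^{-\delta})$. It remains to bound the contributions $\mathcal E_{\mathcal B}$ of $\mathcal B(a,b)$ and $\mathcal E_{\mathcal U}$ of $\mathcal U_w(a,b)$, as $\mathcal U_s(b,a)$ is symmetric to the latter.

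\subsection{The balanced terms}

By \eqref{split} and \eqref{recip},
\[
\widehat F\Big(\frac{qn}{ab}\Big)e\Big(\frac{qn\overline a}b\Big)=\widehat{F_1}\Big(\frac{qn}{ab}\Big)e\Big(\frac{qn\overline a}b\Big)+\widehat{F_2}\Big(\frac{qn}{ab}\Big)e\Big(-\frac{qn\overline b}a\Big).
\]
Localize $a\sim A$ and $b\sim B$ by smooth dyadic partitions of unity. By Lemma \ref{weights}, the terms with $q|n|>q^\eps TAB$ are negligible. For the other $n$, the same lemma shows that the localized weight
\[
q^{1-s-w}a^{s-3/2}b^{w-3/2}\,\widehat{F_i}\Big(\frac{qn}{ab}\Big)
\]
is $(q|n|AB)^{-1/2}$ times a flat function of $(a/A,b/B)$. For each $d$ and $n$ we separate $a$ from $b$, and apply Proposition \ref{prop1} with $k=\pm qn$ and with $q^\eps T$ in place of $T$. When $i=2$ the roles of $a$ and $b$ are exchanged. Since $\sum_{d\le N}1/d\ll\log q$, we get
\[
\mathcal E_{\mathcal B}\ll q^\eps\max_{A,B}\sum_{1\le n\le q^{\eps-1}TAB}\frac{T^{1/10}N^{39/20}}{\sqrt{qnAB}}+q^{-1}\ll\frac{T^{3/5}N^{39/20}}{q^{1-\eps}} .
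\]
By \eqref{param}, the right side is $q^{6\delta-(44-87\kappa)/20+\eps}=q^{-\delta+\eps}$.

\subsection{The unbalanced terms}

The expression defining $\mathcal U_w(a,b)$ is unchanged when $(a,b)$ is replaced by $(da,db)$. So we may absorb $d$ into $a$ and $b$. Opening $\sigma(n)$, we have
\[
\mathcal E_{\mathcal U}=\sum_\pm\sum_{a,b\le N}\ \sum_{m,h\ge1}\frac{\alpha_a\overline{\alpha_b}}{q\sqrt{ab}}\Big(\frac{Ta}b\Big)^{1-w}m^{1-s-w}\,\widehat{G_w}\Big(\frac{\pm Tamh}{bq}\Big)e\Big(\frac{\pm amh\overline b}q\Big).
\]
Localize $a,b,m,h$ smoothly at sizes $A,B,M,H$. By Lemma \ref{weights}, the ranges with $TAMH>q^{1+\eps}B$ are negligible in total. In each of the $O(\log^4q)$ other ranges the weight is a flat function multiplied by
\[
\frac1{q\sqrt{AB}}\Big(\frac{TA}B\Big)^{1/2}\Big(\frac{TAMH}{Bq}\Big)^{-1/2}=\frac1{\sqrt{qABMH}} .
\]
Proposition \ref{prop2} therefore gives $\mathcal E_{\mathcal U}\ll q^{-\delta+\eps}$. This proves Theorem \ref{mthm}, with any $\delta_0<\delta$. \qed

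\end{document}
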